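\documentclass[a4paper,11pt]{amsart}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\eps}{\varepsilon}
\newcommand{\gst}{\mathrm{gst}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\nod}{\mathrm{nod}}
\newcommand{\cN}{\mathcal N}
\newcommand{\cM}{\mathcal M}
\newcommand{\cR}{\mathcal R}
\newcommand{\cI}{\mathcal I}
\newcommand{\claim}[1]{\par\smallskip\noindent\textbf{Claim #1.}}
\newcommand{\step}[1]{\par\smallskip\noindent\textbf{Step #1.}}

\title[Failure of odd symmetry for Choquard equations]{Failure of odd symmetry for least energy nodal solutions of Choquard equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We study the Choquard equation
\[
-\Delta u+u=(I_\alpha*F(u))F'(u)\quad\text{in }\R^N,
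\]
with $F$ even. For $F(s)=|s|^p$, least energy nodal solutions are known to be odd with respect to a hyperplane when $\alpha$ is near $0$ or $N$. We prove that arbitrarily small changes of a power can rule out this symmetry. If $N\ge3$ and $\max\{2,N-4\}<\alpha<N$, this occurs for smooth perturbations of a slightly subcritical power which keep $F'(s)/s$ increasing. For $\alpha$ near $N$, all least energy nodal solutions can even be radial. Without the monotonicity, oddness fails near every subcritical power $p\ge2$, for all $N\ge2$ and all $\alpha$.
\end{abstract}

\maketitle

\section{Introduction}

This paper deals with sign-changing solutions of the Choquard equation
\begin{equation}\label{eq}
-\Delta u+u=(I_\alpha*F(u))F'(u)\quad\text{in }\R^N.
\end{equation}
Here $I_\alpha(x)=A_\alpha|x|^{\alpha-N}$ is the Riesz potential of order $\alpha\in(0,N)$, and $F$ is even. Solutions are the critical points in $H^1(\R^N)$ of the energy
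\[
\frac12\int_{\R^N}\bigl(|\nabla u|^2+u^2\bigr)-\frac12\int_{\R^N}(I_\alpha*F(u))F(u).
\]
The case $N=3$, $\alpha=2$, $F(s)=s^2$ is the Choquard--Pekar, or Schr\"odinger--Newton, equation; see the survey \cite{MV17}.

Groundstates exist for powers \cite{L77,MV13} and for general nonlinearities \cite{MV15,BV}. Their uniqueness for powers is the subject of the recent works \cite{FLZ,XZZ}. Ghimenti and Van Schaftingen \cite{GV} found two kinds of sign-changing solutions for $F(s)=|s|^p$. The first minimize the energy among solutions that are \emph{odd}, meaning that $u\circ R=-u$ for the reflection $R$ across some affine hyperplane. The second, which they obtained for $p>2$ (see \cite{GMV} for $p=2$), minimize it among all sign-changing solutions and are called \emph{least energy nodal solutions}. Xia \cite{X} constructed both kinds for general even nonlinearities, assuming a Nehari structure for the second.

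Whether the two kinds coincide was left open in \cite{GV}. Ruiz and Van Schaftingen \cite{RV} proved that they do for a fixed power, when $\alpha$ is close to $0$ or, for $p>2$, close to $N$. One may then hope for a general principle, valid for even nonlinearities, like the radial symmetry of groundstates. We show that there is no such principle, even next to a power and under the Nehari condition
\begin{equation}\label{neh}
s\mapsto F'(s)/s\ \text{ is strictly increasing on }(0,\infty).
\end{equation}

\begin{theorem}\label{T1}
Let $N\ge3$, $\max\{2,N-4\}<\alpha<N$ and $q=\frac{N+\alpha}{N-2}$. For every $\eta\in(0,1)$ and $k\in\mathbb N$ there are $p_\star\in(2,q)$ and a nonnegative $h\in C_c^\infty((1-\eta,1+\eta))$, with $\|h\|_{C^k}\le\eta$, having the following property. For each $p\in(p_\star,q)$ there is $L>0$ such that
\[
F(s)=|s|^p\bigl(1+h(|s|/L)\bigr)
\]
satisfies \eqref{neh}, equation \eqref{eq} has least energy nodal solutions, and none of them is odd.
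\end{theorem}

For $N\ge6$, this covers every $\alpha$ for which some power $p\ge2$ is subcritical. When $\alpha$ is close to $N$, we can identify the symmetry that takes over.

\begin{theorem}\label{T2}
For every $N\ge3$ there is $\alpha^\star<N$ such that, if $\alpha\in(\alpha^\star,N)$, then $h$, $p_\star$ and $L$ in Theorem~\ref{T1} can be chosen so that every least energy nodal solution is radially symmetric about a point.
\end{theorem}

This is in sharp contrast with local autonomous equations. In a ball, their least energy nodal solutions are never radial, by a Morse index argument of Aftalion and Pacella \cite{AP}. A failure of oddness in a ball has recently been reported for the Brezis--Nirenberg problem \cite{BN}.

If \eqref{neh} is dropped, a second mechanism operates for all parameters, including those of the Choquard--Pekar equation.

\begin{theorem}\label{T3}
Let $N\ge2$, $\alpha\in(0,N)$ and $\frac{N-2}{N+\alpha}<\frac1p\le\frac12$. For every $\eta>0$ there is an even $F\in C^2(\R)$, increasing on $[0,\infty)$ and with $F(0)=0$, such that
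\begin{enumerate}
\item $F'(s)-p|s|^{p-2}s$ is bounded by $\eta$ in absolute value and vanishes for $|s|\ge\eta$;
\item equation \eqref{eq} has least energy nodal solutions, and none of them is odd.
\end{enumerate}
\end{theorem}

We do not settle the question for exact powers. The theorems show that a positive answer there must rely on more than evenness, growth conditions and \eqref{neh}. They are consistent with \cite{RV}, where $F$ is fixed before $\alpha$.

Theorem~\ref{T1} comes from a hidden degeneracy. As $p\to q$, the equation becomes conformally invariant; see \cite{CZ} for nodal solutions of that limit problem on the sphere. For $\alpha>2$ the limit problem has odd minimizers. We prove that each is a conformal image of a radial nodal solution, which therefore has the same energy. The tie is broken by the distribution of values. The radial solution has a whole sphere of critical points, so it stays within $\delta$ of some value on a set of measure about $\sqrt\delta$. For the odd solutions the corresponding measure is $O(\delta)$. A narrow bump in $F$ thus favors the radial one.

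Selecting a point of a conformal family by a first order term is a classical idea \cite{AGP}. To obtain exact radial symmetry in Theorem~\ref{T2}, we combine the reflection argument of \cite{RV} with an identity of Kazdan--Warner type \cite{KW}. For Theorem~\ref{T3}, we pin a nodal sphere far out in the tail of a groundstate.

Section~\ref{S2} sets up the variational framework, and Section~\ref{S3} treats the odd minimizers of the limit problem. Sections~\ref{S4}, \ref{S5} and~\ref{S6} contain the proofs of Theorems~\ref{T1}, \ref{T2} and~\ref{T3}.

\section{Preliminaries}\label{S2}

We write $u^+=\max(u,0)$, $u^-=\min(u,0)$, $\check u(x)=u(-x_1,x_2,\dots,x_N)$, $r=\frac{2N}{N+\alpha}$ and
\[
D(f_1,f_2)=\iint\frac{f_1(x)f_2(y)}{|x-y|^{N-\alpha}}\,dx\,dy,\qquad D(f)=D(f,f).
\]
The form $D$ is positive definite. The Hardy--Littlewood--Sobolev inequality reads $|D(f_1,f_2)|\le C_\alpha\|f_1\|_r\|f_2\|_r$, and the sharp constant $C_\alpha$ tends to $1$ as $\alpha\to N$ \cite{L83}.

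Until the end of Section~\ref{S5}, $N$, $\alpha$ and $q$ are as in Theorem~\ref{T1}. Thus $q>2$ and $qr=2^*=\frac{2N}{N-2}$. We set $\nu=\frac{N-2}2$ and $U(x)=(1+|x|^2)^{-\nu}$, and $\|u\|=\|\nabla u\|_2$ is the norm of $\dot H^1=\dot H^1(\R^N)$.

\subsection{A rescaled family of functionals}

Let $\gamma(t)=e^{-1/(1-t^2)}$ for $|t|<1$, and $\gamma(t)=0$ otherwise. We choose small parameters $\delta>0$, $\eps\ge0$ and $\omega\ge0$, in this order, and put
\[
g(s)=\gamma\bigl(\delta^{-1}\log|s|\bigr),\qquad p=q-\omega^2,\qquad G(s)=|s|^p(1+\eps g(s)),
\]
\[
J(u)=J_{\eps,\omega}(u)=\tfrac12\|u\|_\omega^2-\tfrac12D(G(u)),\qquad\|u\|_\omega^2=\|u\|^2+\omega\|u\|_2^2.
\]
This functional is of class $C^2$ on $H^1$ if $\omega>0$, and on $\dot H^1$ if $\omega=0$.

If $\omega>0$ and $A_\alpha L^{2p-2}\omega^{1+\alpha/2}=1$, the map $u\mapsto Lu(\cdot/\sqrt\omega)$ turns $J$ into a multiple of the energy of \eqref{eq} with $F(s)=|s|^p(1+\eps g(s/L))$. It is therefore enough to prove Theorems~\ref{T1} and~\ref{T2} for $J_{\eps,\omega}$, with $\delta$, then $\eps>0$, then $\omega>0$ small enough.

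Fix $\theta\in(2,q)$. For small $\eps$ and $\omega$,
\begin{equation}\label{mono}
sG''(s)\ge(\theta-1)G'(s)>0,\qquad sG'(s)\ge\theta G(s)\qquad(s>0).
\end{equation}
This gives \eqref{neh}. We also have $|G^{(i)}(s)|\le C|s|^{p-i}$ for $i\le2$. The inequalities of Young and Sobolev give
\begin{equation}\label{young}
|s|^{p-2}\le|s|^{q-2}+C\omega^2,\qquad\|\omega^2u_1u_2\|_r\le C\omega\|u_1\|_\omega\|u_2\|_\omega.
\end{equation}

\subsection{Groundstate, odd and nodal levels}

\begin{lemma}\label{fib}
Let $u_1,\dots,u_m\ne0$ satisfy $u_iu_j=0$ for $i\neq j$, and let $z(a)=\sum_i\sqrt{a_i}\,u_i$. In $(0,\infty)^m$, the Hessian of $a\mapsto J(z(a))$ is at most the diagonal matrix with entries
\[
-\frac{\theta-2}{4a_i^2}\,D\bigl(G(z),G'(z)\sqrt{a_i}\,u_i\bigr).
\]
This function has a unique maximum point in $[0,\infty)^m$, and that point is interior.
\end{lemma}

\begin{proof}
The quadratic part of $J$ is linear in $a$. The Hessian of $\frac12D(G(z))$ is the sum of a nonnegative matrix and of the diagonal terms $D(G(z),\partial_{a_i}^2G(\sqrt{a_i}u_i))$, which we estimate by \eqref{mono}. The function tends to $-\infty$ at infinity. Since $p>2$, its $i$-th derivative is positive where $a_i=0$.
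\end{proof}

Let $\cN^\gst$ be the set of $u\ne0$ with $\langle J'(u),u\rangle=0$, and let $\cN^\odd$ be its subset where $\check u=-u$. Let $\cN^\nod$ be the set where $u^\pm\ne0$ and $\langle J'(u),u^\pm\rangle=0$. For $\sharp\in\{\gst,\odd,\nod\}$ put $c^\sharp_{\eps,\omega}=\inf_{\cN^\sharp}J$. Since $\cN^\odd\subset\cN^\nod$, we have $c^\nod\le c^\odd$. By Lemma~\ref{fib}, a function $u\neq0$ has a unique \emph{projection} $tu\in\cN^\gst$. If $u^\pm\ne0$, it also has a unique projection $tu^++su^-\in\cN^\nod$. These maximize $J$ over all nonnegative coefficients.

On each $\cN^\sharp$, the functional $J$ coincides with
\[
\cI(u)=\tfrac{\theta-1}{2\theta}\|u\|_\omega^2+\tfrac1{2\theta}D\bigl(G(u),uG'(u)-\theta G(u)\bigr).
\]
By \eqref{mono} and Fatou's lemma, $\cI$ is weakly lower semicontinuous, and $\cI(u)\ge\cI(u^+)+\cI(u^-)$.

If $u\in\cN^\nod$ has bounded energy, then $\|u\|_\omega$ is bounded. By the Cauchy--Schwarz inequality and \eqref{young},
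\[
\|u^\pm\|_\omega^2\le CD(|u^\pm|^p)^{1/2}\le CD(|u^\pm|^q)^{1/2}+C\omega\|u^\pm\|_\omega^2.
\]
Since $q>2$, it follows that, uniformly for small $\eps$ and $\omega$,
\begin{equation}\label{low}
D(|u^\pm|^q)\ge c,\qquad\|u^\pm\|_{2^*}\ge c.
\end{equation}
Hence the projection of $u$ for any of the functionals $J_{\eps',0}$, with $\eps'$ small, has coefficients bounded above and away from $0$. The same argument applies on $\cN^\gst$.

\begin{lemma}\label{lim}
For fixed $\eps$, $c^\sharp_{\eps,\omega}\to c^\sharp_{\eps,0}$ as $\omega\to0$.
\end{lemma}

\begin{proof}
The upper bound follows by testing with functions in $C_c^\infty$, which is dense in $\dot H^1$. By \eqref{young},
\begin{equation}\label{comp}
J_{\eps,0}(z)\le J_{\eps,\omega}(z)+C\omega\quad\text{when $\|z\|_\omega$ is bounded}.
\end{equation}
For the lower bound, apply \eqref{comp} to the projection, for $J_{\eps,0}$, of an almost minimizer of $J_{\eps,\omega}$.
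\end{proof}

We shall use two standard facts \cite{Li,Ge}. A bounded sequence in $H^1$ which stays away from $0$ in some $L^t$, $2<t<2^*$, has a subsequence with a nonzero weak limit after translations. The same holds in $\dot H^1$ with $t=2^*$, after translations and dilations $u\mapsto\lambda^\nu u(\lambda\,\cdot)$. The next proof follows the scheme of \cite{BWW,GV}.

\begin{proposition}\label{exist}
Assume that $\omega>0$ or $\eps=\omega=0$, and that $c^\nod<2c^\gst$. Then every minimizing sequence in $\cN^\nod$ has a subsequence which converges, after translations (and dilations if $\omega=0$), to a sign-changing critical point at the level $c^\nod$.
\end{proposition}

\begin{proof}
Let $(u_n)$ be minimizing. We first show that $J'(u_n)\to0$. If not, then along a subsequence there are unit vectors $\varphi_n$ and $\kappa,\tau>0$ such that $\langle J'(\cdot),\varphi_n\rangle\le-\kappa$ on the ball of radius $2\tau$ around $u_n$, because $J'$ is Lipschitz on bounded sets. By \eqref{low}, we can take $\tau$ so small that all functions in this ball change sign. For $a\in\R^2$ with $|a-(1,1)|\le l$ and $l$ small, set
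\[
z_n(a)=\sqrt{a_1}\,u_n^++\sqrt{a_2}\,u_n^-+\tau\bigl(1-|a-(1,1)|/l\bigr)\varphi_n.
\]
By Lemma~\ref{fib} and \eqref{low}, for large $n$,
\[
J(z_n(a))\le J(u_n)-c|a-(1,1)|^2-\kappa\tau\bigl(1-|a-(1,1)|/l\bigr)<c^\nod.
\]
By strict concavity, the continuous field $\bigl(\langle J'(z_n),z_n^+\rangle/a_1,\langle J'(z_n),z_n^-\rangle/a_2\bigr)$ points inward on the boundary of the disc. So it vanishes somewhere, and $z_n$ meets $\cN^\nod$. This is a contradiction.

The functions $u_n^\pm$ stay away from $0$ in $L^{pr}$. After two suitable sequences of transformations, $(u_n)$ thus has weak limits $v_1$ and $v_2$ with $v_1^+\ne0$ and $v_2^-\ne0$. Both are critical points. If neither changed sign, we would have
\[
c^\nod\ge\liminf\bigl(\cI(u_n^+)+\cI(u_n^-)\bigr)\ge\cI(v_1)+\cI(v_2)\ge2c^\gst.
\]
So one of them lies in $\cN^\nod$ and has $\cI\ge c^\nod$. This forces the norms to converge.
\end{proof}

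\subsection{The limit problem}

We write $E=J_{0,0}$ and $e^\sharp=c^\sharp_{0,0}$, and we let $\cM^\sharp$ be the set of minimizers of $E$ on $\cN^\sharp$. A M\"obius map $\psi$ acts on functions by $u\mapsto|\psi'|^\nu u\circ\psi$. This action preserves $\|u\|$ and $E$, and it transports the measure
\[
d\mu_u=V_u|u|^q\,dx,\qquad V_u=|\cdot|^{\alpha-N}*|u|^q.
\]
Two functions are called \emph{similar} if they are related by the action of a similarity of $\R^N$. We denote the Kelvin transform of $u$ by $u^*$. Conjugating the translations along $e_1$ by the Kelvin transform gives a group $(T_b)_{b\in\R}$, with
\[
(T_bu)\Bigl(\frac{x-b|x|^2e_1}{j_b(x)}\Bigr)=j_b(x)^\nu u(x),\qquad j_b(x)=1-2bx_1+b^2|x|^2.
\]
A M\"obius map is determined, up to a similarity, by the point it sends to infinity. Hence, if $v$ is radial, every M\"obius image of $v$ is similar to $T_bv$ or $T_bv^*$ for some $b\in[0,1]$. The value $b=1$ occurs exactly when the unit sphere is sent to a hyperplane.

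The function $U$ is optimal in the Sobolev inequality, $U^q$ is optimal in the Hardy--Littlewood--Sobolev inequality, and $V_U=cU^{2^*-q}$ \cite{L83}.

\begin{lemma}\label{reg}
Let $\mathcal C$ be a compact subset of $\dot H^1$ consisting of critical points of functionals $J_{\eps,0}$ with $\eps$ small. Then $\mathcal C$ is precompact in $C^2_{\mathrm{loc}}$, and $|u|\le CU$ and $\mu_u\le CU^{2^*}dx$ uniformly on $\mathcal C$. For $u\in\mathcal C$, the curves $u(\cdot+be_1)$ and $T_bu$ are differentiable in $\dot H^1$.
\end{lemma}

\begin{proof}
We have $|\Delta u|\le CV_u|u|^{q-2}|u|$, and the potentials $V_u|u|^{q-2}$ form a compact subset of $L^{N/2}$. The Brezis--Kato iteration \cite{BK} bounds $u$ in $L^t$ for $2^*\le t<\infty$. Then $V_u$ is bounded, and so is $u$. The function $u^*$ satisfies the same differential inequality, so it is bounded too. Hence $|u|\le CU$, $V_u\le CV_U$ and $|\Delta u|\le CU^{2^*-1}$. It follows that $D^2u\in L^2$, and likewise $D^2u^*\in L^2$, which gives the differentiability. Schauder estimates give the compactness.
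\end{proof}

\section{Odd minimizers of the limit problem}\label{S3}

Let $H=\{x_1>0\}$.

\begin{proposition}\label{oddex}
One has $e^\odd<2e^\gst$. Every minimizing sequence for $e^\odd$ has a subsequence which converges after dilations and translations parallel to $\partial H$.
\end{proposition}

\begin{proof}
For $v\in\dot H_0^1(H)$, let $B(v)=D(|v|^q)+D(|v|^q,|\check v|^q)$. Let $\Lambda^+$ be the supremum of $B(v)/\|v\|^{2q}$ over such $v$. Let $\Lambda=D(U^q)/\|U\|^{2q}$, which is the supremum of $D(|u|^q)/\|u\|^{2q}$ over $\dot H^1$. Writing odd functions as $v-\check v$, we find
\[
e^\odd=2(\Lambda/\Lambda^+)^{1/(q-1)}e^\gst.
\]

Let $U_t=t^{-\nu}U(\cdot/t)$ and $v_t=(U_t-U_t(e_1))^+$. Then $\|v_t\|\le\|U\|$. As $t\to0$,
\[
D(U_t^q)-D(v_t^q)\le2\int V_{U_t}(U_t^q-v_t^q)\le CU_t(e_1)\int U_t^{2^*-1}\le Ct^{N-2}.
\]
Now translate $v_t$ by $e_1$, so that it is supported in $\overline H$. The second term of $B$ is at least $4^{\alpha-N}(\int v_t^q)^2\ge ct^{N-\alpha}$. Since $\alpha>2$, we obtain $\Lambda^+>\Lambda$.

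Let $\|v_n\|=1$ and $B(v_n)\to\Lambda^+$. After translations and dilations, which move $H$ to parallel half-spaces $H_n$, a subsequence converges weakly to some $v\ne0$. Put $a=\|v\|^2\in(0,1]$. We may assume that either $H_n=H$ or the $H_n$ exhaust $\R^N$.

Choose $y_n\to v$ strongly with $y_n\in\dot H_0^1(H_n)$, and set $z_n=v_n-y_n$. Then $\|z_n\|^2\to1-a$. By the Brezis--Lieb lemma, $|v_n|^q-|y_n|^q-|z_n|^q\to0$ in $L^r$, while $|z_n|^q\rightharpoonup0$ in $L^r$. If the $H_n$ exhaust $\R^N$, the reflections of $|y_n|^q$ and $|z_n|^q$ across $\partial H_n$ also tend weakly to $0$. We then get $\Lambda^+\le\Lambda a^q+\Lambda^+(1-a)^q$, which is impossible. So $H_n=H$ and $\Lambda^+\le\Lambda^+(a^q+(1-a)^q)$. Thus $a=1$.
\end{proof}

By symmetric criticality, the elements of $\cM^\odd$ are critical points of $E$.

\begin{proposition}\label{rad}
There is a compact set $\cR^\odd\subset\dot H^1$ of radial critical points of $E$ at the level $e^\odd$, positive for $|x|<1$ and negative for $|x|>1$, such that every $w\in\cM^\odd$ is similar to $T_1v$ for some $v\in\cR^\odd$.
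\end{proposition}

\begin{proof}
The function $|w|\operatorname{sgn}x_1$ is also a minimizer, and it is superharmonic in $H$. So $w$ does not vanish in $H$, and after a reflection we may assume that $w>0$ there.

Equip $H$ with the hyperbolic metric $x_1^{-2}dx^2$, with distance $d$, and set $\phi=x_1^\nu w$. By Hardy's inequality, $\phi$ belongs to the hyperbolic space $H^1$. With hyperbolic gradients and volumes on the right-hand sides,
\[
\int_H|\nabla w|^2dx=\int\Bigl(|\nabla\phi|^2-\tfrac{N(N-2)}4\phi^2\Bigr),\qquad B(w|_H)=\iint k(x,y)\phi(x)^q\phi(y)^q,
\]
where
\[
k=\bigl(2\sinh\tfrac d2\bigr)^{\alpha-N}+\bigl(2\cosh\tfrac d2\bigr)^{\alpha-N}.
\]
This kernel is a strictly decreasing function of $d$.

We use polarization, as in \cite{BT,MV13}. Let $\Sigma$ be an open hyperbolic half-space with reflection $\sigma$, and let $f=\phi^q-\phi^q\circ\sigma$. Replace $\phi$ by $\max(\phi,\phi\circ\sigma)$ in $\Sigma$ and by $\min(\phi,\phi\circ\sigma)$ outside. This preserves the first integral and increases the second by
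\[
2\iint_{\Sigma\times\Sigma}\bigl(k(x,y)-k(x,\sigma y)\bigr)f^+(x)|f^-(y)|.
\]
Hence $f$ has a constant sign in $\Sigma$. Choose a point $o$ which maximizes $\int\phi^2e^{-d(\cdot,o)}$. If $o\in\Sigma$, comparing $o$ with $\sigma o$ shows that $f\ge0$ in $\Sigma$. Taking bisectors, we see that $\phi$ is a nonincreasing function of $d(\cdot,o)$.

Let $\psi$ be a M\"obius map from the unit ball onto $H$ with $\psi(0)=o$, and let $v=|\psi'|^\nu w\circ\psi$. In the ball, $v=(2/(1-|x|^2))^\nu\phi\circ\psi$ is radial. The oddness of $w$ means that $v^*=-v$, so $v$ is radial in $\R^N$.

Let $\cR^\odd$ be the set of all these functions $v$. If a sequence $\phi_n$ converges to a nonzero limit, its centers stay bounded, since $\phi_n(x)^2\operatorname{vol}B(o_n,d(x,o_n))\le\int\phi_n^2$. The compactness of $\cR^\odd$ then follows from Proposition~\ref{oddex}.
\end{proof}

\section{Proof of Theorem~\ref{T1}}\label{S4}

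On bounded subsets of $\dot H^1$ we have
\begin{equation}\label{exp}
J_{\eps,0}=E-\eps\Phi+O(\eps^2),\qquad\Phi(u)=\int g(u)\,d\mu_u,
\end{equation}
and $\Phi$ is Lipschitz there. The next lemma separates radial functions from their other conformal images.

\begin{lemma}\label{spread}
Let $v$ be radial with $|v|\le C_1U$, and let $0<b\le1$. If $w$ is similar to $T_bv$, then $\Phi(w)\le C\delta/b$, where $C$ depends only on $C_1$, $N$ and $\alpha$.
\end{lemma}

\begin{proof}
For some $t\in\R$,
\begin{equation}\label{Phi}
\Phi(w)=\int\gamma\Bigl(\frac{t+\log|v|+\nu\log j_b}{\delta}\Bigr)d\mu_v.
\end{equation}
Write $x=\rho\,\zeta$ with $|\zeta|=1$. For fixed $\rho$, the function $\log j_b$ depends only on $\zeta_1$, and $-\partial_{\zeta_1}\log j_b\ge2b\rho/(1+\rho)^2$. Since $N\ge3$, the law of $\zeta_1$ on the sphere has a bounded density. As $v$ and $\mu_v$ are radial,
\[
\Phi(w)\le\frac{C\delta}b\int\frac{(1+|x|)^2}{|x|}U^{2^*}dx\le\frac{C\delta}b.\qedhere
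\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T1}]
\step{1} \emph{For small $\delta$ there is a sign-changing critical point $v$ of $E$ with $E(v)=e^\odd$ and $\Phi(v)>\sup_{\cM^\odd}\Phi$.}

By Proposition~\ref{rad} and Lemmas~\ref{reg} and~\ref{spread}, $\sup_{\cM^\odd}\Phi\le C\delta$. On the other hand, an element of $\cR^\odd$ attains its negative minimum on a sphere. Let $v$ be its dilate whose minimum is $-1$. As $v$ is of class $C^2$, we have $|\log|v||\le\delta/2$ on a shell of width $c\sqrt\delta$. Hence $\Phi(v)\ge c\sqrt\delta$.

\step{2} \emph{For small $\eps>0$, one has $c^\nod_{\eps,0}<c^\odd_{\eps,0}<2c^\gst_{\eps,0}$.}

Let $v$ be any sign-changing critical point of $E$. By Lemma~\ref{fib}, its projection for $J_{\eps,0}$ tends to $v$ as $\eps\to0$. So \eqref{exp} gives
\begin{equation}\label{up}
c^\nod_{\eps,0}\le E(v)-\eps\Phi(v)+o(\eps).
\end{equation}

Next, take an odd $u_\eps$ with $\max_tJ_{\eps,0}(tu_\eps)\le c^\odd_{\eps,0}+\eps^2$, normalized by $\langle E'(u_\eps),u_\eps\rangle=0$. Since $0\le g\le1$, for every $u\ne0$,
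\begin{equation}\label{sand}
(1+\eps)^{-2/(q-1)}\max_tE(tu)\le\max_tJ_{\eps,0}(tu)\le\max_tE(tu).
\end{equation}
Hence $E(u_\eps)\to e^\odd$, and Proposition~\ref{oddex} gives $\operatorname{dist}(u_\eps,\cM^\odd)\to0$. Therefore
\[
c^\odd_{\eps,0}+\eps^2\ge J_{\eps,0}(u_\eps)\ge e^\odd-\eps\sup_{\cM^\odd}\Phi-o(\eps).
\]
Together with \eqref{up} and Step~1, this proves the first inequality. The second follows from \eqref{sand} and Proposition~\ref{oddex}.

\step{3} \emph{Conclusion.}

By Lemma~\ref{lim}, $c^\nod_{\eps,\omega}<c^\odd_{\eps,\omega}<2c^\gst_{\eps,\omega}$ for small $\omega>0$. Proposition~\ref{exist} provides a sign-changing solution at the level $c^\nod_{\eps,\omega}$, and no sign-changing solution has lower energy. An odd solution belongs to $\cN^\odd$ after an isometry, so its energy is strictly larger. Finally, the function $h=\eps g|_{(0,\infty)}$ has the required support and size when $\delta$, and then $\eps$, are small.
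\end{proof}

\section{Proof of Theorem~\ref{T2}}\label{S5}

Since $e^\nod\le e^\odd<2e^\gst$, Proposition~\ref{exist} shows that $\cM^\nod$ is nonempty, consists of critical points, and is compact up to translations and dilations.

A radial $v\in\cM^\nod$ has exactly two nodal domains. Otherwise, by Lemma~\ref{fib}, keeping two of opposite signs and projecting would lower the energy. So, up to sign and dilation, $v$ belongs to
\[
\cR=\{v\in\cM^\nod\text{ radial}:\ v>0\text{ for }|x|<1,\ v<0\text{ for }|x|>1\}.
\]
This set is compact and stable under $v\mapsto-v^*$. For $v\in\cR$, the function $\rho^{N-1}v'(\rho)$ decreases strictly on $(0,1)$ and increases strictly on $(1,\infty)$. Hence $v$ has exactly one positive critical radius $\rho_v$, with $\rho_v>1$ and $v''(\rho_v)>0$.

We write $Xu=\frac d{db}T_bu|_{b=0}$. For radial $v$, $Xv=-x_1(\rho v'+(N-2)v)$. We first classify the minimizers.

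\begin{proposition}\label{class}
If $\alpha$ is close enough to $N$, every element of $\cM^\nod$ is a M\"obius image of a radial function. Moreover, if $v\in\cM^\nod$ is radial, every $w\in\ker E''(v)$ with $\check w=-w$ is a linear combination of $\partial_1v$ and $Xv$.
\end{proposition}

\begin{proof}
Let $\alpha_n\to N$, so that $q=q_n\to2^*$ and $r\to1$, and let $u_n$ be corresponding minimizers. We pass to subsequences freely. Let $S$ be the Sobolev constant, and define $m>0$ by $Sm^{2/2^*}=2\cdot2^*m^2$. Let $\mathcal B$ be the manifold of positive Sobolev optimizers $W$ with $\int W^{2^*}=m$. They solve $-\Delta W=\lambda W^{2^*-1}$, with $\lambda=2\cdot2^*m$.

\claim{1} \emph{$\operatorname{dist}(\pm u_n^\pm,\mathcal B)\to0$.}

For $u\in C_c^\infty$ we have $D(|u|^q)\to\|u\|_{2^*}^{2\cdot2^*}$. Testing with $\varphi-\check\varphi$, where $\varphi\in C_c^\infty(H)$ is almost optimal for $S$, gives $\limsup\|u_n\|^2\le2Sm^{2/2^*}$. On the other hand,
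\[
S\|u_n^\pm\|_{2^*}^2\le\|u_n^\pm\|^2\le qC_{\alpha_n}\|u_n\|_{2^*}^q\|u_n^\pm\|_{2^*}^q.
\]
Put $k=2^*/2$ and $y_\pm=\lim m^{-1/k}\|u_n^\pm\|_{2^*}^2$. These inequalities give $y_\pm>0$, $y_++y_-\le2$ and
\[
1\le\tfrac12(y_+^k+y_-^k)\min(y_+,y_-)^{k-1}\le\tfrac12(y_++y_-)(y_+y_-)^{k-1}\le1.
\]
So $y_\pm=1$, and both $(u_n^\pm)$ are optimizing sequences for the Sobolev inequality. Such sequences are compact up to translations and dilations \cite{Li}, and the claim follows.

\claim{2} \emph{Let $W_n,Z_n\in\mathcal B$ be centered at $0$, with $\|u_n-W_n+Z_n\|\to0$. Suppose that $\|z_n-u_n\|\to0$, $\|w_n\|=1$, $\check w_n=-w_n$, and $w_n\perp\partial_1W_n,\partial_1Z_n$. Then $\liminf E''(z_n)[w_n,w_n]\ge\frac4{N+4}$.}

The ratio of the scales of $W_n$ and $Z_n$ tends to $0$ or $\infty$. Otherwise, after a dilation, $u_n$ would converge to a function whose positive and negative parts are both Sobolev optimizers, and this is impossible. We have
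\[
E''(z_n)[w_n,w_n]=1-q(q-1)D(|z_n|^q,|z_n|^{q-2}w_n^2)-q^2D(|z_n|^{q-2}z_nw_n).
\]

Since $r\to1$, H\"older's inequality gives $\||z_n|^{q-2}w_n^2\|_r\le\int|z_n|^{2^*-2}w_n^2+o(1)$. Also $\|z_n\|_{2^*}^q\to2m$. So the first term subtracted is at most
\begin{equation}\label{two}
(2^*-1)\lambda\int\bigl(W_n^{2^*-2}+Z_n^{2^*-2}\bigr)w_n^2+o(1).
\end{equation}
Rescale so that $W_n$, or else $Z_n$, becomes a fixed $W$. The two corresponding weak limits $\bar w_1,\bar w_2$ of $w_n$ are odd in $x_1$ and orthogonal to $\partial_1W$. Since the scales separate, $\|\bar w_1\|^2+\|\bar w_2\|^2\le1$.

The first three eigenvalues of $-\Delta w=\tau\lambda W^{2^*-2}w$ are $1$, $2^*-1$ and $(2^*-1)\frac{N+4}N$. The first two eigenspaces are spanned by $W$ and by the tangent space of $\mathcal B$ at $W$ \cite{BE}. Hence \eqref{two} is at most $\frac N{N+4}+o(1)$.

Next, $|z_n|^{q-2}z_nw_n-W_n^{q-1}w_n+Z_n^{q-1}w_n\to0$ in $L^r$. By scale invariance, it remains to see that $D(f_n)\to0$ when $f_n=W^{q-1}\tilde w_n$, with $\tilde w_n$ odd and bounded in $\dot H^1$. Outside a large centered ball, $f_n$ is uniformly small in $L^r$. On that ball, $f_n$ is bounded in $L^2$ and has integral zero, while $|x-y|^{\alpha_n-N}\to1$ in $L^2$. This proves the claim.

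\smallskip
Now choose $W_n,Z_n\in\mathcal B$ which minimize $\|u_n-W_n+Z_n\|$. The minimum is attained, because the infimum tends to $0$ by Claim~1, whereas the norm stays away from $0$ if a bubble escapes. The M\"obius group acts on $\mathcal B$ as on hyperbolic $(N+1)$-space. So, after a M\"obius map, both bubbles are centered at $0$. Minimality then gives $u_n\perp\partial_iW_n,\partial_iZ_n$ for all $i$.

If $u_n$ is not radial, we rotate so that $w=u_n-\check u_n\ne0$. As $u_n$ and $\check u_n$ are critical points, $E''(z_n)[w,w]=0$ at some point $z_n$ of the segment joining them. For large $n$, this contradicts Claim~2.

If $u_n$ is radial, the bubbles in Claim~1 can be taken centered at $0$. By Claim~2, the odd part of $\ker E''(u_n)$ has dimension at most two. It contains $\partial_1u_n$ and $Xu_n$. These are independent, since only the first vanishes on the sphere of critical points.
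\end{proof}

From now on, $\alpha$ is fixed as in Proposition~\ref{class}. By dominated convergence, $\Phi$ tends to $0$ along diverging dilations. So $\Phi$ attains its maximum on $\cM^\nod$, and the set of maximizers is compact up to translations.

\begin{proposition}\label{select}
For small $\delta$, every maximizer of $\Phi$ on $\cM^\nod$ is a translate of a radial function $v$ such that $\frac{d^2}{db^2}\Phi(T_bv)|_{b=0}<0$.
\end{proposition}

\begin{proof}
Let $\delta=\delta_n\to0$. A maximizer is similar to $\pm T_{b_n}v_n$, with $v_n\in\cR$ and $0\le b_n\le1$. We may assume that $v_n\to v$ in $\cR$. Put $\rho_n=\rho_{v_n}$, $\ell_n=\log|v_n/v_n(\rho_n)|$ and
\[
\Xi_n(s,\beta)=\delta^{-1/2}\int\gamma\Bigl(s+\frac{\ell_n+\nu\log j_{\delta\beta}}\delta\Bigr)d\mu_{v_n}.
\]
By \eqref{Phi}, the maximizer corresponds to a maximum point $(s_n,\beta_n)$ of $\Xi_n$, with $\beta_n=b_n/\delta$. As in Section~\ref{S4}, $\Xi_n(0,0)\ge c$. Lemma~\ref{spread} then gives $b_n\le C\sqrt\delta$. Fix a thin annulus $A$ around $\{|x|=\rho_v\}$ on which $\ell_n''\le-c$.

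\claim{1} \emph{If $|b|\le C\sqrt\delta$ and $I$ is an interval of length $2\delta$, the set of $x\notin A$ where $\ell_n+\nu\log j_b\in I$ has $\mu_{v_n}$-measure $O(\delta^{3/4})$.}

By Lemma~\ref{reg}, the regions $\rho\le\delta^{1/4}$ and $\rho\ge\delta^{-1/4}$ have measure $O(\delta^{N/4})$. Elsewhere outside $A$, the monotonicity of $\rho^{N-1}v_n'$, the compactness of $\cR$ and the bound $|v_n|\le CU$ give
\[
|\ell_n'|\ge c\min(\rho,1/\rho)\ge c\delta^{1/4},
\]
whereas $|\partial_\rho\log j_b|\le C\sqrt\delta$. On each ray, $\ell_n+\nu\log j_b$ is thus monotone on each of three intervals, with slope at least $c\delta^{1/4}$ in absolute value. The claim follows.

\claim{2} \emph{The sequence $(s_n,\beta_n)$ is bounded.}

On the ray of direction $\zeta$, the function $\ell_n+\nu\log j_{b_n}$ is uniformly concave in $A$. Its maximum there is $-2\nu b_n\rho_n\zeta_1+O(b_n^2)$, and $b_n^2\le C\delta$. Estimating its level sets on each ray and using Claim~1, we get
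\[
c\le\Xi_n(s_n,\beta_n)\le C\int_{\mathbb S^{N-1}}\bigl(1+|s_n-2\nu\rho_n\beta_n\zeta_1|\bigr)^{-1/2}d\zeta+o(1).
\]
The integral tends to $0$ if $|s_n|+|\beta_n|\to\infty$. This proves the claim.

\smallskip
For bounded $(s,\beta)$, the integrand of $\Xi_n$ is supported in a fixed ball. Derivatives in $(s,\beta)$ fall only on $\gamma$ and $j_{\delta\beta}$, and they produce bounded factors. We use Claim~1 outside $A$ and substitute $\rho=\rho_n+\sqrt\delta\,y$ in $A$. For some $a>0$, this shows that, in $C^2_{\mathrm{loc}}$,
\[
\Xi_n\to\Xi(s,\beta)=a\int_{\mathbb S^{N-1}}\Gamma(s-2\nu\rho_v\beta\zeta_1)\,d\zeta,\qquad\Gamma(s)=\int_0^\infty\frac{\gamma(s-t)}{\sqrt t}\,dt.
\]

We have $\Gamma=0$ on $(-\infty,-1]$, and
\[
\Gamma'(s)=\frac12\int_0^\infty\bigl(\gamma(s)-\gamma(s-t)\bigr)t^{-3/2}dt.
\]
So $\Gamma'<0$ on $[1,\infty)$. On $(-1,1)$, the function $\Gamma'/\gamma$ has a negative derivative, because $(\log\gamma)''<0$. Hence $\Gamma$ has a unique maximum point $s_*$, and $\Gamma''(s_*)<0$.

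It follows that $(s_*,0)$ is the unique maximum point of $\Xi$, and that $\partial_\beta^2\Xi(s_*,0)<0$. Thus $(s_n,\beta_n)\to(s_*,0)$, and $\partial_\beta^2\Xi_n<0$ near that point. Since $\Xi_n$ is even in $\beta$, we conclude that $\beta_n=0$ for large $n$.
\end{proof}

We now fix $\delta<\log2$ as in Proposition~\ref{select} and Section~\ref{S4}. The last ingredient concerns the nonlinear part of $J''$,
\[
Q_{\eps,\omega}(z)[w,\varphi]=D\bigl(G(z),G''(z)w\varphi\bigr)+D\bigl(G'(z)w,G'(z)\varphi\bigr).
\]

\begin{lemma}\label{hess}
Let $\eps_n\to\eps$ and $\omega_n\to0$. Suppose that $z_n\to z$, $w_n\rightharpoonup w$ and $\varphi_n\rightharpoonup\varphi$ in $\dot H^1$, and that the three sequences are bounded for $\|\cdot\|_{\omega_n}$. Then $Q_{\eps_n,\omega_n}(z_n)[w_n,\varphi_n]\to Q_{\eps,0}(z)[w,\varphi]$.
\end{lemma}

\begin{proof}
By \eqref{young} and dominated convergence, $G^{(i)}(z_n)$ is the sum of a term which converges in $L^{2^*/(q-i)}$ and of a term $O(\omega_n^2|z_n|^{2-i})$. By \eqref{young} again, the latter contributes $O(\omega_n)$ in $L^r$. Since $2r<2^*$, Rellich's theorem then shows that all four arguments of $D$ converge in $L^r$.
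\end{proof}

\begin{proof}[Proof of Theorem~\ref{T2}]
Suppose the theorem is false. Then there are $\eps_n\to0^+$ and, for each $n$, a sequence $\omega_{n,k}\to0^+$ as $k\to\infty$, with least energy nodal solutions $u_{n,k}$ that are not radial about any point. We pass to subsequences freely.

\step{1} \emph{After translations, $u_{n,k}\to u_n$ as $k\to\infty$ and $u_n\to v$ as $n\to\infty$, in $\dot H^1$. Here $u_n$ is a critical point of $J_{\eps_n,0}$, and $v$ is a radial maximizer of $\Phi$ on $\cM^\nod$.}

Consider any bounded sequence $(z_n)$ in the nodal Nehari set of $E$ such that
\begin{equation}\label{almost}
J_{\eps_n,0}(z_n)\le c^\nod_{\eps_n,0}+\eps_n^2.
\end{equation}
By \eqref{exp} and \eqref{up}, $E(z_n)\to e^\nod$ and $\liminf\Phi(z_n)\ge\max_{\cM^\nod}\Phi>0$. Proposition~\ref{exist} applies, and the last inequality keeps the dilations bounded. So, after translations, a subsequence of $(z_n)$ converges to a maximizer of $\Phi$.

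By \eqref{comp} and Lemma~\ref{lim}, the projection of $u_{n,k}$ for $E$ satisfies \eqref{almost} when $k$ is large. For large $n$, it is therefore close to a translate of a maximizer. After a translation, the weak limit $u_n$ of $(u_{n,k})_k$ thus changes sign. It is a critical point of $J_{\eps_n,0}$, so $\cI(u_n)\ge c^\nod_{\eps_n,0}$. Lemma~\ref{lim} and Fatou's lemma now give equality and strong convergence.

The projection of $u_n$ for $E$ also satisfies \eqref{almost}. So, after translations, $u_n\to tv^++sv^-$ for some maximizer $v$ and some $t,s>0$. The limit is a critical point of $E$, hence $t=s=1$. By Proposition~\ref{select}, we may take $v$ radial.

\step{2} \emph{Construction of an odd solution of a linear equation.}

We translate $u_{n,k}$ so as to maximize its scalar product with $v$ in $\dot H^1$. These translations are small, and they give $u_{n,k}\perp\partial_iv$ for all $i$. After a rotation, $u_{n,k}\ne\check u_{n,k}$. Step~1 remains valid along subsequences.

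Normalize $u_{n,k}-\check u_{n,k}$ in the norm $\|\cdot\|_{\omega_{n,k}}$, and let $w_n$ be its weak limit as $k\to\infty$. Then $\check w_n=-w_n$ and $w_n\perp\partial_1v$. We subtract the equations of $u_{n,k}$ and $\check u_{n,k}$ and apply Lemma~\ref{hess}. Testing with the normalized difference itself shows that $w_n\ne0$. Testing with functions in $C_c^\infty$ gives
\begin{equation}\label{sec}
\int_0^1J_{\eps_n,0}''(z_{n,t})\,w_n\,dt=0,\qquad z_{n,t}=tu_n+(1-t)\check u_n.
\end{equation}
If $u_n\ne\check u_n$, then $w_n$ is a multiple of $u_n-\check u_n$. We rescale so that $\|w_n\|=1$.

\step{3} \emph{A Kazdan--Warner identity.}

By Lemma~\ref{reg}, there is a centered ball $B_0$ outside of which $u_n$, $T_bv$ and $v(\cdot+be_1)$ are smaller than $1/4$ in modulus, for all $n$ and all $|b|\le1$. For $\omega=0$, define
\[
P_\eps(z)=D\bigl(G(z),\mathbf 1_{B_0}\,x_1|z|^qzg'(z)\bigr).
\]
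This functional is of class $C^1$ on $\dot H^1$, jointly with $\eps$. By conformal invariance,
\[
J_{\eps,0}(T_bz)=\tfrac12\|z\|^2-\tfrac12D\bigl(|z|^q(1+\eps g(j_b^\nu z))\bigr).
\]
Let $z=u_n+\tau\varphi$, with $\varphi\in C_c^\infty$ and $\tau$ small. Differentiating at $b=0$, we get
\[
\langle J'_{\eps_n,0}(z),Xz\rangle=(N-2)\eps_nP_{\eps_n}(z).
\]
Taking $\tau=0$ gives $P_{\eps_n}(u_n)=0$, and likewise $P_{\eps_n}(\check u_n)=0$. Differentiating at $\tau=0$ gives
\[
J''_{\eps_n,0}(u_n)[\varphi,Xu_n]=(N-2)\eps_nP'_{\eps_n}(u_n)\varphi,
\]
which extends by density to all $\varphi\in\dot H^1$. We use the first two identities if $u_n\ne\check u_n$, and the last one with \eqref{sec} if $u_n=\check u_n$. In both cases,
\begin{equation}\label{kw}
\int_0^1P'_{\eps_n}(z_{n,t})\,w_n\,dt=0.
\end{equation}

\step{4} \emph{Conclusion.}

Let $w$ be the weak limit of $(w_n)$. By \eqref{sec} and Lemma~\ref{hess}, $w\ne0$ and $E''(v)w=0$. By Proposition~\ref{class}, $w=a_1\partial_1v+a_2Xv$. By \eqref{kw}, $P_0'(v)w=0$.

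Differentiating $P_0$ along translations gives $P_0'(v)\partial_1v=-\int vg'(v)\,d\mu_v$. This vanishes, because $v$ maximizes $\Phi$ among its dilates. On the other hand, $\frac d{db}\Phi(T_bv)=-(N-2)P_0(T_bv)$, so $P_0'(v)Xv\ne0$ by Proposition~\ref{select}. Hence $a_2=0$. Since $w\perp\partial_1v$, also $a_1=0$. This contradicts $w\ne0$.
\end{proof}

\section{Proof of Theorem~\ref{T3}}\label{S6}

In this section, $N$, $\alpha$ and $p$ are as in Theorem~\ref{T3}, and $\|\cdot\|$ is the norm of $H^1(\R^N)$. We let $c^\gst$ and $c^\odd$ be the groundstate and odd Nehari levels of \eqref{eq} for $F(s)=|s|^p$. Groundstates are radial about a point and do not vanish \cite{MV13}, and $c^\odd$ is attained \cite{GV}. Hence $c^\odd>c^\gst$.

Let $\Theta$ be smooth and even, equal to $0$ on $[0,\frac12]$, equal to $1$ on $[1,\infty)$, and nondecreasing in between. For large $R$, put
\[
\delta=e^{-R/2},\qquad S=R^{2N/\alpha},\qquad K(s)=S^N\delta^2\Theta(s/\delta),\qquad G(s)=|s|^p+K(s).
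\]
Below, $o(1)$ refers to $R\to\infty$, and constants are independent of $R$. By Chebyshev's inequality, for each $t\in(1,\infty]$,
\begin{equation}\label{small}
\|K(u)\|_t+\|uK'(u)\|_t\le CS^N\delta^{2-2/t}\|u\|_2^{2/t}=o(1)\|u\|_2^{2/t}.
\end{equation}

We maximize
\[
\mathcal J(u)=D(G(u))-\|u\|^{4p}
\]
over the radial functions which vanish on some sphere of radius in $[1,S]$. By \eqref{small} and the compact embedding of radial functions into $L^{pr}$, there is a maximizer $u\ge0$. As $R\to\infty$, the maximum tends to the unconstrained maximum of $D(|u|^p)-\|u\|^{4p}$. So, along a subsequence, $u$ converges in $H^1$ to a positive multiple of the modulus of a groundstate. In particular, $u$ does not vanish on the unit sphere. Away from a chosen sphere on which it vanishes, $u$ solves
\begin{equation}\label{el}
-\Delta u+u=\kappa VG'(u),\qquad V=|\cdot|^{\alpha-N}*G(u),\qquad\kappa=\frac1{2p\|u\|^{4p-2}}.
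\end{equation}

\step{1} \emph{For large $R$, $u$ does not vanish on the sphere of radius $S$.}

The convergence of $u$ gives $V(x)\ge c|x|^{\alpha-N}$ for $|x|\ge1$. The decay of radial $H^1$ functions and \eqref{small} show that $V$ is uniformly small outside a fixed large ball, and that $u$ is bounded there. Since $K'(s)=0$ for $s\ge\delta$, we get $-\Delta u+\frac14u\le0$ wherever $u>\delta$ outside that ball. By comparison, $u\le\delta+Ce^{-|x|/2}$ there. Thus $u\le C_1\delta$ for $|x|\ge R-1$.

Suppose that $u=0$ for $|x|=S$. With $\rho=|x|$, define
\[
\tilde u=\begin{cases}\min\bigl(u,\,C_1\delta S^{N/2}|\rho-R|\bigr)&\text{if }|\rho-R|\le S^{-N/2},\\
\max\bigl(u,\,\delta\min(1,2-|\rho-S|)\bigr)&\text{if }|\rho-S|\le2,\\
u&\text{elsewhere}.\end{cases}
\]
This function vanishes for $\rho=R$, so it is admissible. Let $\mathcal A=\{|\rho-S|<1,\ u<\delta/2\}$. Using $N/2\le N-1$ and the positivity of $D$, we find
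\[
\|\tilde u\|^2-\|u\|^2\le C\delta^2(RS)^{N-1}-\int_{\mathcal A}|\nabla u|^2,
\]
\[
D(G(\tilde u))-D(G(u))\ge2\int V\bigl(G(\tilde u)-G(u)\bigr)\ge c\delta^2S^\alpha|\mathcal A|-C\delta^2(RS)^{N-1}.
\]
The set $\mathcal A$ contains a shell $S<\rho<S+l$, where either $l=1$, or $l<1$ and $u=\delta/2$ for $\rho=S+l$. In both cases,
\[
\int_{\mathcal A}|\nabla u|^2+\delta^2S^\alpha|\mathcal A|\ge c\delta^2S^{N-1}S^{\alpha/2}=c\delta^2S^{N-1}R^N.
\]
Both $\|u\|$ and $\|\tilde u\|$ are bounded above and away from $0$. So $\mathcal J(\tilde u)>\mathcal J(u)$ for large $R$, which is a contradiction.

\step{2} \emph{There is a sign-changing solution with energy $c^\gst+o(1)$.}

We now know that $u(\rho_0)=0$ for some $\rho_0\in(1,S)$. Radial deformations near $\rho_0$ preserve admissibility. As in Nehari's gluing method \cite{BW}, stationarity under them gives $u'(\rho_0-)^2=u'(\rho_0+)^2$. So the function $\hat u=u\operatorname{sgn}(\rho_0-\rho)$ solves \eqref{el} in $\R^N$. By uniqueness for the radial equation, $\hat u'(\rho_0)\ne0$, so $\hat u$ changes sign.

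Define $L$ by $A_\alpha L^{2p-2}=\kappa$, and set $F(s)=L^pG(s/L)$. Then $L\hat u$ solves \eqref{eq}, and its energy tends to $c^\gst$. Since $L$ has a positive limit and $S^N\delta\to0$, $F$ satisfies assertion (1) for large $R$.

\step{3} \emph{Conclusion.}

By the Poho\v zaev identity \cite{MV15,BV}, the energy of a solution $z$ of \eqref{eq} equals
\begin{equation}\label{poh}
\frac{(\alpha+2)\|\nabla z\|_2^2+\alpha\|z\|_2^2}{2(N+\alpha)}.
\end{equation}
So solutions of bounded energy are bounded in $H^1$. Testing the equation with $z$ and using \eqref{small} gives $\|z\|^2\le C(\|z\|^{2p}+\|z\|^{4/r})$. As $r<2$, nontrivial solutions satisfy $\|z\|\ge c$. By \eqref{small} again, those of bounded energy satisfy the Nehari identity of the pure power up to $o(1)$. Their energy is therefore at least $c^\gst-o(1)$, and at least $c^\odd-o(1)$ if they are odd. In view of Step~2, no least energy nodal solution is odd when $R$ is large.

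It remains to show that one exists. Fix a large $R$, and let $(z_n)$ be sign-changing solutions whose energies tend to the infimum. After translations, a subsequence converges weakly and almost everywhere to a solution $z\ne0$. If $z_n\not\to z$ in $L^{pr}$, a second nontrivial solution appears along diverging translations. By \eqref{poh}, the infimum would then be at least $2c^\gst-o(1)$, against Step~2. So $z_n\to z$ in $L^{pr}$.

Consequently, $a_n=(I_\alpha*F(z_n))F'(z_n)/z_n$ converges in $L^t$, where $\frac1t=1-\frac2{pr}$. Testing the equation with $z_n^\pm$ gives $\|a_n\mathbf 1_{\{\pm z_n>0\}}\|_t\ge c$. If $z$ did not change sign, it would vanish nowhere, by the strong maximum principle, and one of these two norms would tend to $0$. So $z$ changes sign, and by \eqref{poh} its energy is at most the infimum. \qed

\begin{thebibliography}{99}
\bibitem{AP} A. Aftalion and F. Pacella, \emph{Qualitative properties of nodal solutions of semilinear elliptic equations in radially symmetric domains}, C. R. Math. Acad. Sci. Paris 339 (2004), 339--344.
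\bibitem{AGP} A. Ambrosetti, J. Garc\'ia Azorero and I. Peral, \emph{Perturbation of $\Delta u+u^{(N+2)/(N-2)}=0$, the scalar curvature problem in $\R^N$, and related topics}, J. Funct. Anal. 165 (1999), 117--149.
\bibitem{BT} A. Baernstein II and B. A. Taylor, \emph{Spherical rearrangements, subharmonic functions, and $*$-functions in $n$-space}, Duke Math. J. 43 (1976), 245--268.
\bibitem{BWW} T. Bartsch, T. Weth and M. Willem, \emph{Partial symmetry of least energy nodal solutions to some variational problems}, J. Anal. Math. 96 (2005), 1--18.
\bibitem{BW} T. Bartsch and M. Willem, \emph{Infinitely many radial solutions of a semilinear elliptic problem on $\R^N$}, Arch. Rational Mech. Anal. 124 (1993), 261--276.
\bibitem{BV} L. Battaglia and J. Van Schaftingen, \emph{Existence of groundstates for a class of nonlinear Choquard equations in the plane}, Adv. Nonlinear Stud. 17 (2017), 581--594.
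\bibitem{BE} G. Bianchi and H. Egnell, \emph{A note on the Sobolev inequality}, J. Funct. Anal. 100 (1991), 18--24.
\bibitem{BK} H. Brezis and T. Kato, \emph{Remarks on the Schr\"odinger operator with singular complex potentials}, J. Math. Pures Appl. 58 (1979), 137--151.
\bibitem{CZ} W. Chen and L. Zhang, \emph{Minimax growth and Morse indices for the critical Choquard equation on the sphere}, arXiv:2611.20709.
\bibitem{FLZ} S. Fan, G.-D. Li and J. Zhang, \emph{Symmetry, uniqueness and nondegeneracy of positive solutions of the Choquard equation}, arXiv:2611.02980.
\bibitem{Ge} P. G\'erard, \emph{Description du d\'efaut de compacit\'e de l'injection de Sobolev}, ESAIM Control Optim. Calc. Var. 3 (1998), 213--233.
\bibitem{GMV} M. Ghimenti, V. Moroz and J. Van Schaftingen, \emph{Least action nodal solutions for the quadratic Choquard equation}, Proc. Amer. Math. Soc. 145 (2017), 737--747.
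\bibitem{GV} M. Ghimenti and J. Van Schaftingen, \emph{Nodal solutions for the Choquard equation}, J. Funct. Anal. 271 (2016), 107--135.
\bibitem{KW} J. L. Kazdan and F. W. Warner, \emph{Scalar curvature and conformal deformation of Riemannian structure}, J. Differential Geom. 10 (1975), 113--134.
\bibitem{BN} \emph{Least energy nodal solutions of the Brezis--Nirenberg problem: optimal partitions and symmetry breaking}, preprint, arXiv:2612.48740.
\bibitem{L77} E. H. Lieb, \emph{Existence and uniqueness of the minimizing solution of Choquard's nonlinear equation}, Studies in Appl. Math. 57 (1977), 93--105.
\bibitem{L83} E. H. Lieb, \emph{Sharp constants in the Hardy--Littlewood--Sobolev and related inequalities}, Ann. of Math. 118 (1983), 349--374.
\bibitem{Li} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations}. The locally compact case II, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire 1 (1984), 223--283; The limit case I, Rev. Mat. Iberoamericana 1 (1985), 145--201.
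\bibitem{MV13} V. Moroz and J. Van Schaftingen, \emph{Groundstates of nonlinear Choquard equations: existence, qualitative properties and decay asymptotics}, J. Funct. Anal. 265 (2013), 153--184.
\bibitem{MV15} V. Moroz and J. Van Schaftingen, \emph{Existence of groundstates for a class of nonlinear Choquard equations}, Trans. Amer. Math. Soc. 367 (2015), 6557--6579.
\bibitem{MV17} V. Moroz and J. Van Schaftingen, \emph{A guide to the Choquard equation}, J. Fixed Point Theory Appl. 19 (2017), 773--813.
\bibitem{RV} D. Ruiz and J. Van Schaftingen, \emph{Odd symmetry of least energy nodal solutions for the Choquard equation}, J. Differential Equations 264 (2018), 1231--1262.
\bibitem{X} J. Xia, \emph{Saddle solutions for the Choquard equation with a general nonlinearity}, arXiv:2105.12636.
\bibitem{XZZ} J. Xia, C. Zhang and X. Zhang, \emph{Positive solutions to the nonlinear Choquard equation: symmetry, uniqueness, and nondegeneracy}, arXiv:2611.05138.
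\end{thebibliography}

\end{document}
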